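\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}

\title[Products of finite groups of non-coprime orders]{On the Fitting height and nonsoluble length\\ of products of finite groups\\ of non-coprime orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

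\begin{abstract}
It is proved that if a finite group $G=AB$ is a product of two subgroups, then the nonsoluble length of $G$ is bounded in terms of the generalized Fitting heights of $A$ and $B$. It is also proved that if $B$ is soluble of derived length $d$, then the generalized Fitting height of $G$ is bounded in terms of $d$ and the generalized Fitting height of $A$. Khukhro and Shumyatsky obtained such bounds for factors of coprime orders and left open whether coprimeness is needed. A finite soluble product of two subgroups of derived length at most $d$ is shown to have Fitting height $O(d\log 2d)$, which is best possible up to the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a product $G=AB$ of two subgroups is to decide which length parameters of $G$ are controlled by the factors. We consider this problem for finite groups. The parameters are the Fitting height $h(G)$, the generalized Fitting height $h^*(G)$, and the nonsoluble length $\lambda(G)$. Here $h^*(G)$ is the length of the series obtained by repeatedly taking the generalized Fitting subgroup, and $\lambda(G)$ is the least number of nonsoluble factors in a normal series whose factors are soluble or semisimple (direct products of non-abelian simple groups).

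By It\^o's theorem a product of two abelian groups is metabelian, and by the Kegel--Wielandt theorem a finite product of two nilpotent groups is soluble; see \cite{afg}. The Fitting height of a product of two nilpotent groups was bounded by Gross \cite{gro}, Pennington \cite{pen}, and Parmeggiani \cite{par}. Kramer \cite{kra} bounded the $p$-length of a soluble product whose factors are both $p$-closed and $p'$-closed. There are also bounds for mutually permutable products; see Murashka and Vasil'ev \cite{mv}.

For factors of arbitrary structure, strong results are known when $(|A|,|B|)=1$. Let $B$ be soluble of derived length $d$. Casolo, Jabara, and Spiga \cite{cjs} proved that then $h(G)\leq h(A)+h(B)+4d-1$ for soluble $G$. Khukhro and Shumyatsky \cite{ks-fact} proved that $\lambda(G)\leq 2^{h^*(A)+h^*(B)}-1$ for any finite coprime product, and deduced that $h^*(G)$ is bounded in terms of $d$ and $h^*(A)$. In the introduction of \cite{ks-fact} they raised the question of whether coprimeness is essential for these two results.

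Without coprimeness a normal subgroup of $G$ need not be the product of its intersections with $A$ and $B$, and it may meet both trivially. To our knowledge, even for soluble $G$ no bound for $h(G)$ in terms of the derived lengths of both factors was known. We show that coprimeness can be dropped in both results of \cite{ks-fact}.

\begin{theorem}\label{t1}
If a finite group $G=AB$ is a product of a subgroup $A$ and a soluble subgroup $B$ of derived length $d$, then $h^*(G)$ is bounded above by a polynomial in $d$ and $h^*(A)$.
\end{theorem}

This is a combination of the next two theorems.

\begin{theorem}\label{t2}
There is an absolute constant $C$ such that the following holds for every finite soluble group $G$ and every $d\geq 1$, with $k=\lceil Cd\log 2d\rceil$.
\begin{itemize}
\item[(a)] If $G=AB$ and $B$ has derived length at most $d$, then the Fitting subgroup $F(A)$ lies in the $k$th term $F_k(G)$ of the Fitting series. Consequently, $h(G)\leq k\,h(A)+d$.
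\item[(b)] If $G$ is a product of two subgroups of derived length at most $d$, then $h(G)\leq k$.
\item[(c)] If a Sylow $p$-subgroup of $G$ is a product of two subgroups of derived length at most $d$, then the $p$-length of $G$ is at most $k$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t3}
There is an absolute constant $C$ such that if $G=AB$ is a non-trivial finite group and $s=h^*(A)+h^*(B)$, then $\lambda(G)\leq Cs\log 2s$.
\end{theorem}

Theorem~\ref{t3} depends on the classification of finite simple groups, while Theorem~\ref{t2} does not. The latter has a consequence for automorphisms of arbitrary order.

\begin{corollary}\label{c1}
If $\varphi$ is an automorphism of a finite soluble group $G$, and $G=C_G(\varphi)B$ for a subgroup $B$ of derived length $d$, then $h([G,\varphi])$ is bounded in terms of $d$ alone.
\end{corollary}

\begin{remark}
The number $k$ and the bound in Theorem~\ref{t3} are best possible up to the logarithmic factors, as the examples in \cite{cjs,ks-fact} show. An iterated wreath product of $2d$ groups of alternating prime orders $p,q$ has Fitting height $2d$ and is a product of two Sylow subgroups of derived length at most $d$. An iterated wreath product of $t$ copies of $\Alt(5)$ has nonsoluble length $t$ and is a product of a $5$-group and a soluble group of Fitting height at most $2t$. We do not know whether the logarithms can be removed.
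\end{remark}

Our starting point is an argument of Khukhro \cite[Lemma~2.4, Proposition~3.1]{khu} for automorphisms of non-coprime order; the lemma is also in Hartley and Turau \cite{ht}. There an automorphism permutes the weight spaces of an abelian subgroup in regular orbits, so that a module is generated by the translates of a small subspace and the fixed points are diagonal. This drives a suitable subgroup into a bounded term of an upper series, after which induction applies. We let the terms of a normal series of a factor play the role of the automorphism. The resulting freeness is only approximate (Lemma~\ref{l-free} and Proposition~\ref{p1}(c)), but it yields an orbit of the factor that is too short for $G=AB$ to hold.

The section of $G$ in which this happens is found by following orbit lengths from level to level. This is in the spirit of the proof by Ab\'ert and Vir\'ag \cite{av} that soluble groups acting on the $p$-adic rooted tree have Hausdorff dimension zero. As in \cite{ks-fact}, the final contradiction in the nonsoluble case comes from Burnside's $p^aq^b$ theorem.

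\section{Preliminaries}

All groups are finite and act on the right, logarithms are to base $2$, and $\E_g$ is the average over $g\in G$. The core of $H$ in $G$ is $H_G$. If $Y$ acts on a finite set $\Omega$, then $\fpr(y)$ is the proportion of points fixed by $y$, and $\rho(Y,\Omega)$ is the number of orbits divided by $|\Omega|$. Thus $\rho(Y,\Omega)$ is the average of $\fpr(y)$ over $Y$, and also the average of $1/|\omega^Y|$ over $\Omega$.

The functions $h$ and $\lambda$ are subadditive on extensions. Their value on a subdirect product is the maximum of the values on the factors, and they take the same value on a subnormal subgroup and on its normal closure. By Wielandt's theorems, the join of subnormal subgroups $E_1,E_2$ is subnormal and $O^r(\langle E_1,E_2\rangle)=\langle O^r(E_1),O^r(E_2)\rangle$ for every prime $r$; see \cite{lst}. We also need the following bounds; see \cite[\S\,3]{mw}.

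\begin{theorem}[Dixon, P\'alfy, Wolf]\label{t-pw}
A soluble permutation group of degree $n$ has order at most $3^n$, and at most $n^4$ if it is primitive. A soluble group acting faithfully and completely reducibly on a finite vector space $V$ has order at most $|V|^{9/4}$.
\end{theorem}

The first lemma is standard.

\begin{lemma}\label{l-prod}
Let $G=AB$.
\begin{itemize}
\item[(a)] If $G$ is transitive on $\Omega$, and non-empty subsets $\Sigma_A,\Sigma_B$ are invariant under $A,B$, respectively, then $|\Sigma_A||\Sigma_B|\geq|\Omega|$.
\item[(b)] For every prime $r$ there are Sylow $r$-subgroups of $A$ and $B$ whose product is a Sylow $r$-subgroup of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Writing $g=ab$, we see that the integer $|\Sigma_A^g\cap\Sigma_B|$ does not depend on $g$. Its average is $|\Sigma_A||\Sigma_B|/|\Omega|>0$, which gives (a). For (b), see \cite[\S\,1.3]{afg}.
\end{proof}

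Given $H\leq G$, fix a chain $G=H_0>H_1>\dots>H_n=H$ in which each subgroup is maximal in the preceding one. For $Y\leq G$, using the actions on cosets, put
$$
\rho_H(Y)=\prod_{k=1}^n\rho(Y\cap H_{k-1},\,H_{k-1}/H_k).
$$

\begin{lemma}\label{l-chain}
We have $\E_g\big(|Y^g:Y^g\cap H|\,\rho_H(Y^g)\big)^{-1}=1$.
\end{lemma}

\begin{proof}
Write $g=g_1\cdots g_n$ with independent uniformly distributed $g_k\in H_{k-1}$, and put $Y_k=Y^{g_1\cdots g_k}\cap H_k$. Then $Y^g\cap H_k$ is conjugate to $Y_k$ in $H_k$. So the $k$th factor of $\rho_H(Y^g)$ is $\rho_k=\rho(Y_{k-1},H_{k-1}/H_k)$, and $|Y^g:Y^g\cap H|=\prod o_k$, where $o_k=|Y_{k-1}|/|Y_k|$ is the length of the $Y_{k-1}$-orbit of $H_kg_k^{-1}$. For fixed $g_1,\dots,g_{k-1}$ the average of $(o_k\rho_k)^{-1}$ is $1$. It remains to average over $g_n,\dots,g_1$ in turn.
\end{proof}

The next lemma is well known; we include the short proof.

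\begin{lemma}\label{l-supp}
\begin{itemize}
\item[(a)] If $H$ is a primitive irreducible linear group on a space $V$ over an algebraically closed field, then $\dim C_V(x)\leq\frac12\dim V$ for $1\ne x\in F(H)$.
\item[(b)] If $V$ is a non-trivial irreducible module over a finite field for a soluble group $H$, then there is a proper normal subgroup $H_0$ of $H$ such that $\dim C_V(x)\leq\frac34\dim V$ for all $x\notin H_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Abelian normal subgroups of $H$ are scalar, so $F(H)$ has class at most $2$ and scalar centre. Thus $x$ is either scalar, or conjugate to $zx$ for a scalar $z\ne1$. In the second case $C_V(x)$ and $C_V(zx)$ have equal dimensions and zero intersection.

(b) We can assume $V$ to be faithful. Over the algebraic closure $V$ is a sum of Galois conjugate irreducible modules, and we replace it by one of them. If $V$ is imprimitive, choose a system of imprimitivity permuted primitively, and let $H_0$ be the kernel of this action. An element $x\notin H_0$ fixes at most half of the summands, since a soluble primitive permutation group is affine. So the number of its cycles is at most $3/4$ of the number of summands, and the bound follows. If $V$ is primitive, take $H_0=1$. For $x\notin F(H)$ there is $y\in F(H)$ with $[x,y]\ne1$, and the rank of $[x,y]-1$ is at most twice that of $x-1$. Now apply (a).
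\end{proof}

\begin{lemma}\label{l-tree}
Every subgroup $H$ of a soluble group $G$ contains a subnormal subgroup $D$ of $G$ such that
$$
\E_g\,\frac{|X:X\cap D^g|^{1/28}}{|X:X\cap H^g|}\leq1\qquad\text{for all }X\leq G.
$$
\end{lemma}

\begin{proof}
Let a soluble group $L$ act faithfully and completely reducibly on a finite vector space $V$. We first show by induction on $|L||V|$ that $\rho(Y,V)\leq|Y|^{-1/27}$ for $Y\leq L$. If $V=V_1\oplus V_2$ is decomposable, then $\rho(Y,V)\leq\rho(Y,V_1)\rho(C_Y(V_1),V_2)$ and induction applies. Let $V$ be irreducible and $L\ne 1$, and let $L_0$ be given by Lemma~\ref{l-supp}(b). Induction applies to $L_0$ by Clifford's theorem, so we can assume that $n=|Y:Y\cap L_0|\geq2$. By Theorem~\ref{t-pw}, $\fpr(y)\leq|V|^{-1/4}\leq|Y|^{-1/9}$ for $y\notin L_0$. With $z=n^{-1/9}$, and since $|Y|\geq n$, we get
$$
\rho(Y,V)\leq\tfrac1n(|Y|/n)^{-1/27}+\big(1-\tfrac1n\big)|Y|^{-1/9}
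\leq|Y|^{-1/27}z^{-1/3}\big(z+z^9(1-z)\big).
$$
As $z^8\leq\frac23$, the last bracket is at most $z(1+\frac23(1-z))\leq z^{1/3}$, as required.

Next let $Y$ be a subgroup of a soluble primitive group with socle $V$, acting on $\Omega$. Then $\rho(Y,\Omega)\leq|Y\cap V|^{-1}$. Also $\rho(Y,\Omega)\leq|Y:Y\cap V|^{-1/27}$, because an affine map has no more fixed points than its linear part. Hence $\rho(Y,\Omega)\leq|Y|^{-1/28}$.

Finally, let $L_k$ be the core of $H_k$ in $H_{k-1}$. The subgroup $D=\bigcap L_k$ is subnormal in $G$, and
$\rho_H(Y)^{-28}\geq\prod|Y\cap H_{k-1}:Y\cap L_k|\geq|Y:Y\cap D|$ for all $Y\leq G$. The result follows from Lemma~\ref{l-chain}.
\end{proof}

\begin{lemma}\label{l-gen}
Let $X$ act on a finite set $\Xi$ preserving a measure $\mu$. For every $m$ there is an $m$-generator subgroup $Y\leq X$ such that
$$
\int_\Xi\frac{d\mu}{|\xi^Y|}\leq\int_\Xi\frac{d\mu}{|\xi^X|}+(3/4)^m\mu(\Xi).
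$$
\end{lemma}

\begin{proof}
Choose the generators at random, one at a time. Suppose that an $X$-orbit $O$ currently splits into $k$ orbits. At least $k-1$ of them have length at most $|O|/2$, and each of these fails to be invariant under the next generator with probability at least $1/2$. So the expected number of orbits drops by at least $(k-1)/4$. After $m$ steps it is at most $1+(3/4)^m|O|$. Multiply by $\mu(O)/|O|$ and sum over $O$.
\end{proof}

The following lemma is the place where the derived series enters.

\begin{lemma}\label{l-core}
Let $B$ act on a set, and let $X,K$ be normal subgroups of $B$ such that $X'\cap K$ induces a permutation group of order at most $w$. Suppose that the $K$-orbit of a point $o$ has length at most $n$, and let $Y=\langle y_1,\dots,y_m\rangle\leq X$. Then $K$ has a subgroup of index at most $n^{m+1}w^{m^2}$ fixing all the points $o^y$, $y\in Y$.
\end{lemma}

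\begin{proof}
We calculate in the induced permutation group. Let $E$ be the image of $X\cap K$. To a tuple $\mathbf x\in y_1E\times\dots\times y_mE$ assign the function $v\mapsto o^{v(\mathbf x)}$ on group words $v$ in $m$ variables. Since $[X\cap K,X]\leq X'\cap K$, the elements of $E$ that fix $o$ and commute with all the $x_i$ form a subgroup of index at most $nw^m$. Multiplying the $x_i$ by elements $c_i$ of this subgroup does not change the function, as $v(\mathbf{xc})=v(\mathbf c)v(\mathbf x)$. Hence at most $(nw^m)^m$ functions occur. If $k\in K$ fixes $o$, then $\mathbf y^k$ is one of our tuples and $o^{v(\mathbf y^k)}=o^{v(\mathbf y)k}$. So the family $(o^y)_{y\in Y}$ has at most $(nw^m)^m$ images under the stabilizer of $o$ in $K$.
\end{proof}

\section{Soluble products}

We begin with a substitute for the free-module lemma of \cite{khu}. There may be no suitable abelian normal subgroup, so we create one in the tensor cube, by a device resembling Zarhin's trick for abelian varieties.

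Let $F$ be an $r$-group such that $U=F/Z(F)$ is elementary abelian, and let $W$ be a faithful irreducible $\F_qF$-module for a prime $q\ne r$. Put $k=\End_F(W)$ and $n=\dim_kW$. Then $F$ spans the algebra $\A=\End_k(W)$ over $\F_q$, the centre $Z(F)$ lies in $k$, and $|U|=n^2$.

\begin{lemma}\label{l-free}
Let a group $Y$ act by automorphisms on $\A$ leaving $F$ invariant. Let $Y_0=C_Y(k)$ and $j=|Y:Y_0|$. Then there is $e\in\A$ of rank at most $n\rho(Y_0,U)^{1/3}/j+1$ such that $\sum_{y\in Y}e^y\A=\A$.
\end{lemma}

\begin{proof}
Put $\rho=\rho(Y_0,U)$. By the Skolem--Noether theorem we can replace $Y$ by the group of all semilinear transformations of $W$ that induce the given automorphisms of $\A$. Then $Y$ contains the non-zero scalars and $Y_0$ is its linear part.

Choose integers $a,b$ with $a^2+b^2+1\equiv0\pmod r$. The transformations $z(x^a\otimes x^b\otimes x)$ of $W^{\otimes3}$, where $x\in F$ and $z\in Z(F)$, form a group $L$ normalized by $Y_0$, with $L/Z(F)\cong U$. It is abelian, since $[x,x']^{a^2+b^2+1}=1$. The $n^2$ characters of $L$ that extend the scalar character of $Z(F)$ are permuted transitively by the transformations $1\otimes1\otimes x$. Hence, over the algebraic closure, $W^{\otimes3}$ is the sum of $n^2$ weight spaces of $L$, each of dimension $n$.

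An element $y\in Y_0$ fixes either none or $|C_U(y)|$ of the weights. So $Y_0$ has at most $\rho n^2$ orbits on them, and each orbit contributes a module induced from one of dimension $n$. For a $kY_0$-module $P$, Frobenius reciprocity now gives
$$
\big(\dim_k\Hom_{kY_0}(P,W)\big)^3\leq\dim_k\Hom_{kY_0}(P^{\otimes3},W^{\otimes3})\leq\rho n^3(\dim_kP)^3.
$$

Let $P$ be an irreducible $\F_qY$-submodule of $W$; it is a $k$-subspace. Let $k_0=C_k(Y)$, so that $|k:k_0|=j$. By Galois descent,
$$
\dim_{k_0}\Hom_Y(P,W)=\dim_k\Hom_{kY_0}(P,W)\leq\nu\dim_{k_0}P,\quad\text{where }\nu=\lceil n\rho^{1/3}/j\rceil.
$$
The regular module $\F_qY$ is injective and $|\Hom_Y(P,\F_qY)|=|P|$. Therefore the socle of $W$, and hence $W$, embeds in a free $\F_qY$-module of rank $\nu$. The coefficients of $1\in Y$ give $\nu$ linear functions over $\F_q$ whose common kernel contains no non-zero submodule. This kernel contains a $k$-subspace of codimension at most $\nu$. Let $e\in\A$ have that subspace as its kernel. Then $\bigcap_y\ker e^y=0$, which means that $\sum_ye^y\A=\A$.
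\end{proof}

In the next two propositions $G$ is a soluble group, $J$ is a normal subgroup, and $\pi$ is a set of primes. Let $\ell(H)$ be the least number of $\pi$-factors in a normal series of $H$ whose factors are nilpotent $\pi$-groups or $\pi'$-groups. This function behaves like $h$ on extensions and subdirect products. The \emph{depth} of a subgroup $D\leq G$ is $\ell(JD_G/D_G)$.

An \emph{affine $G$-space} is a non-zero finite vector space $M$ over $\F_q$, for some $q\in\pi$, with an action of $G$ by affine maps satisfying two conditions. First, every translation is induced by an element of $G$. Second, when $M$ is made a module by means of the linear parts, $J$ has no trivial composition factors on $M$.

If $M=M_1\oplus M_2$ as a module for a subgroup $H$, then $H$ acts affinely on $M_1\cong M/M_2$ and on $M_2$, and the $H$-set $M$ is the product of these two. Given objects $M_i$, $\A_i$, $\Xi_i$ indexed by $i\in I$ and a subset $\Gamma\subseteq I$, we write $M_\Gamma$, $\A_\Gamma$, $\Xi_\Gamma$ for the corresponding direct sums and union.

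\begin{proposition}\label{p1}
For every $0<\delta<1$ there is $c=c(\delta)$ with the following property. Let $D$ be a subnormal subgroup of $G$ of depth $t\geq3$. Then there exist
\begin{itemize}
\item an affine $G$-space $M=\bigoplus_{i\in I}M_i$ whose summands are permuted by $G$;
\item a $G$-invariant algebra $\A=\bigoplus\A_i$, where $1_{M_i}\in\A_i\subseteq\End M_i$;
\item a $G$-set $\Xi=\bigsqcup\Xi_i$, with $\Xi_i^g=\Xi_{i^g}$, carrying an invariant measure $\mu$ such that $\mu(\Xi_i)=\dim M_i/\dim M$;
\item subnormal subgroups $D_\xi$ of $G$ for $\xi\in\Xi$, with $D_{\xi^g}=D_\xi^g$,
\end{itemize}
such that the following hold for the kernel $K$ of the action of $G$ on $\A$.
\begin{itemize}
\item[(a)] $|G:K|\leq|M|^\delta$.
\item[(b)] $D_\xi$ has depth at least $t-c$, and contains $K$ and every subnormal subgroup fixing $\xi$.
\item[(c)] If $Y\leq G$ and $\Gamma\subseteq I$ is $Y$-invariant, then there is $e\in\A_\Gamma$ with $\sum_{y\in Y}e^y\A_\Gamma=\A_\Gamma$ and
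$$
\frac{\dim Me}{\dim M}\leq\int_{\Xi_\Gamma}\Big(2\delta+\frac{\delta^{-2}}{|\xi^Y|}\Big)d\mu.
$$
\item[(d)] There are $a\in G$ acting trivially on $\Xi$ and a generator $f$ of the dual module $M^*$ such that the function $f$ is invariant under the affine action of $D\cap D^a$. Moreover, $D\leq D_\xi$ whenever $\xi\in\Xi_i$ and $f(M_i)\ne0$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the primes $q$ and $r$.} The intersection of the subgroups $O_{q',q}(G/D_G)$ over $q\in\pi$ has $\ell\leq1$. So for some $q\in\pi$ the image of $J$ modulo $O_{q',q}(G/D_G)$ has $\ell\geq t-1$. Let $O/D_G=O_{q'}(G/D_G)$. If $L/O$ is a normal $q$-subgroup of $G/O$ contained in $DO/O$, then $D\cap L$ is subnormal of $q'$-index in $L$. Hence $O^{q'}(L)\leq D_G$ and $L=O$. It suffices to make the construction in $G/O$. Thus we can assume that $Q=O_q(G)$ contains its centralizer and that $D$ contains no non-trivial normal $q$-subgroup of $G$.

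Let $T$ be the smallest normal subgroup of $JQ/Q$ whose quotient has $\ell\leq t-3$. Then $\ell(T)\geq2$, so $T$ is not nilpotent. Hence $O^r(T)$ does not centralize $O_r(T)$ for some prime $r$, and $r\ne q$. Let $\bar F$ be minimal among the normal $r$-subgroups of $G/Q$ not centralized by $O^r(T)$. By coprime action $\bar F=[\bar F,O^r(T)]\leq O^r(T)$. So $\bar F_0=C_{\bar F}(O^r(T))$ is central in $\bar F$, and it contains every proper subgroup of $\bar F$ normal in $G/Q$. Thus $V=\bar F/\bar F_0$ is a chief factor not centralized by $T$, whence
\begin{equation}\label{e-depth}
\ell\big(JC_G(V)/C_G(V)\big)\geq t-2.
\end{equation}

\emph{Step 2: the space $M$ and the function $f$.} Let $F$ be a Sylow $r$-subgroup of the preimage of $\bar F$; note that $F\leq J$. Put $Q_1=[Q,F]\ne1$. Both $N=Q_1F=O^q(QF)$ and $Q_1=N\cap Q$ are normal in $G$. Let $M_0=Q_1/\Phi(Q_1)$. Since $C_{M_0}(F)=0$, the group $M_0$ permutes regularly the Sylow $r$-subgroups of $N/\Phi(Q_1)$. Identifying $v\in M_0$ with $F^v$, we obtain an affine action of $G$ on $M_0$ in which $Q_1$ induces all translations and $F$ fixes $0$.

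Since $D$ is a proper subnormal subgroup of $DQ_1$, there is a non-zero homomorphism $DQ_1\to\F_q$ vanishing on $D$. Its restriction to $Q_1$ gives a $D$-invariant element $f_0\ne0$ of $M_0^*$. For $x\in D$ the difference $\chi(x)=f_0(v^x)-f_0(v)$ does not depend on $v$. The homomorphism $\chi\colon D\to\F_q$ vanishes on $D\cap Q_1$, and hence on $D\cap N$, since $N/Q_1$ is an $r$-group.

Choose $a\in F$ such that $f(v)=f_0(v)-f_0(v^{a^{-1}})$ is non-zero. For $x\in D\cap D^a$ we have
$$
f(v^x)-f(v)=\chi(x)-\chi(axa^{-1})=0,
$$
because $x^{-1}axa^{-1}\in D\cap N$. Let $M$ be the quotient of $M_0$ dual to the $G$-submodule generated by $f$. Then $M$ is an affine $G$-space.

\emph{Step 3: the decomposition.} Let $M=\bigoplus M_\theta$ be the decomposition into homogeneous components for $F$; they are permuted by $G$. Let $F_\theta$ and $\A_\theta$ be the images of $F$ and $\F_qF$ in $\End M_\theta$. They are as in Lemma~\ref{l-free}, with data $k_\theta$, $n_\theta$, $U_\theta$, and $U_\theta$ is a quotient of $V$.

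The group induced on $\A_\theta$ by the stabilizer of $\theta$ has a normal series whose factors embed in $\Aut k_\theta$, $\Aut U_\theta$, and $\Hom(U_\theta,Z(F_\theta))$. So its order is at most $n_\theta^{2+4\log n_\theta}\log|k_\theta|$, while $|M_\theta|\geq|k_\theta|^{n_\theta}$. Choose $n_0=n_0(\delta)$ so large that this order is at most $|M_\theta|^\delta/3$ when $n_\theta\geq n_0$, and that $2x^{-2/3}\leq\delta$ and $3x^4\leq2^{\delta x}$ for $x\geq n_0$. We treat each $G$-orbit $\Theta$ of components separately.

Suppose that $n_\theta\geq n_0$ on $\Theta$. We include each $\theta\in\Theta$ in $I$, with $M_\theta$ and $\A_\theta$ as above. Let $\Xi_\theta$ consist of the triples $(\theta,\tau,u)$, where $\tau$ is an embedding of $k_\theta$ in $\overline{\F}_q$ and $1\ne u\in U_\theta$. By Theorem~\ref{t-pw} the group induced by $G$ on $\A_\Theta$ has order at most $|M_\Theta|^\delta$. A normal subgroup of $G$ fixing $(\theta,\tau,u)$ is completely reducible on $V$ and has a non-trivial fixed point in the quotient $U_\theta$. Hence it has one in $V$, and so centralizes $V$.

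Suppose that $n_\theta<n_0$ on $\Theta$. Choose a $G$-invariant partition of $\Theta$ into blocks of size $b\leq n_0$, with $b$ as large as possible. We include each block $i$ in $I$, with $M_i=\bigoplus_{\theta\in i}M_\theta$, with $\A_i$ the scalars $\F_q$, and with $\Xi_i=\{i\}$. If there is more than one block, a minimal coarser invariant partition has blocks of some size $x>n_0$. The stabilizer of a larger block is primitive on the smaller blocks inside it. By Theorem~\ref{t-pw} the group induced on the set of smaller blocks has order at most $(3x^4)^{|\Theta|/x}\leq|M_\Theta|^\delta$.

In this second case the kernel of the action on blocks induces on $\bigoplus_{\theta\in\Theta}\A_\theta$ a group of derived length bounded in terms of $n_0$. An element acting trivially on this algebra centralizes $V$, since the kernel of $F$ on $M_\Theta$ maps into $\bar F_0$.

This proves (a). By \eqref{e-depth} it also shows that on every $G$-orbit in $\Xi$ the group $J$ induces a group with $\ell\geq t-c+1$, for some $c=c(\delta)$. Let $\mu$ be uniform on each $\Xi_i$. Both $K$ and $F$ act trivially on $\Xi$. Define $D_\xi$ as the join of all subnormal subgroups $E$ such that $O^r(E)$ fixes $\xi$. By Wielandt's theorems $D_\xi$ is subnormal and $O^r(D_\xi)$ fixes $\xi$. Hence the core of $D_\xi$ induces an $r$-group on $\xi^G$, and (b) follows.

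\emph{Step 4: proof of} (c). We can assume that $\Gamma$ is the $Y$-orbit of a single index $i$. If $i$ is a block, take $e=1_{M_i}$; then $\dim Me/\dim M_\Gamma=1/|\xi^Y|$ for $\xi\in\Xi_\Gamma$. If $i=\theta$ with $n=n_\theta\geq n_0$, take $e\in\A_\theta$ given by Lemma~\ref{l-free} for the stabilizer of $\theta$ in $Y$. In the notation of that lemma, the mean of $1/|\xi^Y|$ on $\Xi_\Gamma$ is $\eta=\rho(Y_0,U_\theta\setminus\{1\})/(j|\Gamma|)$. Therefore
$$
\frac{\dim Me}{\dim M_\Gamma}\leq\frac{\rho(Y_0,U_\theta)^{1/3}}{j|\Gamma|}+\frac1n
\leq(\eta+n^{-2})^{1/3}+\frac1n\leq\eta^{1/3}+\delta\leq2\delta+\delta^{-2}\eta.
$$

\emph{Step 5: proof of} (d). Only the last assertion remains. We calculate with the images in $GL(M_0)$, where $F$ is normal. As $D$ is subnormal of $r$-power index in $DF$, the subgroup $E=O^r(D)=O^r(DF)$ is normalized by $F$. So $[F,E]$ is a normal subgroup of $F$ contained in $D$. It fixes $f_0$, and therefore acts trivially on the $F$-submodule generated by $f_0$, which contains $f$. Hence $[F,E]$ acts trivially on every $M_\theta$ with $f(M_\theta)\ne0$. It follows that $E$ fixes every such $\theta$ and centralizes $\A_\theta$. Thus $E$ fixes $\Xi_i$ pointwise if $f(M_i)\ne0$, and $D\leq D_\xi$ for $\xi\in\Xi_i$.
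\end{proof}

\begin{proposition}\label{p2}
For every $\varepsilon>0$ there is $C=C(\varepsilon)$ with the following property. If $\ell(J)>Cd\log2d$, where $d\geq1$, then for any two subgroups of $G$ of derived length at most $d$ there is an affine $G$-space $M$ on which each of them has an orbit of length at most $|M|^\varepsilon$.
\end{proposition}

\begin{proof}
Choose a large integer $m$, put $\delta=m^{-2}$, and then choose a small $0<\gamma<1$, so that
\begin{equation}\label{e-const}
\delta+3(m^2+1)\gamma+(m+1)\big(2\delta+\delta^{-2}(2\gamma+(3/4)^m)\big)\leq\varepsilon.
\end{equation}
Let $X$ run over the $s=2d+2$ terms of the two derived series, and put $R=(s/\gamma)^{28}$. For $D\leq G$ define
$$
\Psi_X(D)=\E_g\log\min\{2R,\,|X:X\cap D^g|\},\qquad\Psi(D)=\sum_X\Psi_X(D).
$$
Start with $D=1$ and apply Proposition~\ref{p1}. If $\Psi(D_\xi)\leq\Psi(D)-\gamma$ for some $\xi$, replace $D$ by $D_\xi$ and repeat. There can be at most $\gamma^{-1}s\log2R$ replacements, and each lowers the depth by at most $c$. So for a suitable $C$ the depth stays at least $3$, and we reach $D$ such that $\Psi(D)-\Psi(D_\xi)<\gamma$ for all $\xi$. We fix this $D$ and the objects given by Proposition~\ref{p1}.

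Since $f$ generates $M^*$, every $G$-orbit in $\Xi$ contains a point $\xi$ with $D\leq D_\xi$. Hence the numbers $\gamma_X=\int_\Xi(\Psi_X(D)-\Psi_X(D_\xi))\,d\mu$ are non-negative, and $\sum\gamma_X\leq\gamma$. If $D\leq D_\xi$, then the proportion of $g\in G$ such that
\begin{equation}\label{e-bad}
|X:X\cap D_\xi^g|<R\quad\text{and}\quad X\cap D_\xi^g\ne X\cap D^g
\end{equation}
is at most $\Psi_X(D)-\Psi_X(D_\xi)$.

Let $G_X=\{g\in G:|X:X\cap D^g|<R\}$ and $\beta=|G_X|/|G|$. Let $f^g$ be the affine function $v\mapsto f(v^{g^{-1}})$, and let $\Gamma(X)$ be the set of $i\in I$ such that $f^g$ is non-constant on $M_i$ for some $g\in G_X$. The set $\Gamma(X)$ is $N_G(X)$-invariant, it grows as $X$ decreases, and $\Gamma(1)=I$. We claim that
\begin{gather}
\dim\langle v^x-v: v\in M_{\Gamma(X)},\ x\in X\cap K\rangle\leq3\gamma_X\dim M,\label{e-in}\\
\int_{\Xi\setminus\Xi_{\Gamma(X)}}\frac{d\mu}{|\xi^X|}\leq\gamma_X+\frac\gamma s,\label{e-out}
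\end{gather}
where \eqref{e-in} refers to the affine action on $M_{\Gamma(X)}$.

First note that if $g$ runs over a subset of $G$ of density $\beta'$, then the linear parts of the $f^g$ span a subspace of dimension at least $\beta'\dim M$. To see this, take $g_1,\dots,g_n$ giving a basis of $M^*$, and average over the bases given by $g_1g,\dots,g_ng$. Put $\Lambda=\{\xi:|X:X\cap D_\xi|<R\}$. Then $\Xi_{\Gamma(X)}\subseteq\Lambda$ by Proposition~\ref{p1}(d). Together with the estimate for \eqref{e-bad}, applied on each orbit, this gives
$$
\beta\leq\mu(\Xi_{\Gamma(X)})\leq\mu(\Lambda)\leq\beta+\gamma_X.
$$
By Lemma~\ref{l-tree} applied to point stabilizers and by Proposition~\ref{p1}(b), the integral of $1/|\xi^X|$ over $\Xi\setminus\Lambda$ is at most $R^{-1/28}=\gamma/s$. This proves \eqref{e-out}.

Now choose $\xi$ with $D\leq D_\xi$ and $\Psi_X(D)-\Psi_X(D_\xi)\leq\gamma_X$. The elements $g\in G_X$ such that neither $g$ nor $ag$ satisfies \eqref{e-bad} have density at least $\beta-2\gamma_X$. Since $D_\xi^a=D_\xi$, for these $g$ we have $X\cap K\leq X\cap D_\xi^g\leq D^g\cap D^{ag}$, so that $X\cap K$ preserves $f^g$. The linear parts of these $f^g$ lie in $M_{\Gamma(X)}^*$ and annihilate the subspace in \eqref{e-in}. As $\dim M_{\Gamma(X)}\leq(\beta+\gamma_X)\dim M$, this proves \eqref{e-in}.

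Let $B=X_0\geq X_1\geq\dots\geq X_d=1$ be one of the two derived series. Partition $I$ into the $B$-invariant sets $\Delta_0=\Gamma(X_0)$ and $\Delta_k=\Gamma(X_k)\setminus\Gamma(X_{k-1})$, $1\leq k\leq d$. We find a short orbit of $B\cap K$ on each $M_{\Delta_k}$. By \eqref{e-in}, every orbit on $M_{\Delta_0}$ has length at most $|M|^{3\gamma_{X_0}}$.

Let $k\geq1$, $\Delta=\Delta_k$, and $X=X_{k-1}$. By \eqref{e-out}, Lemma~\ref{l-gen}, and Proposition~\ref{p1}(c), there are an $m$-generator subgroup $Y\leq X$ and elements $e,a_y\in\A_\Delta$ such that $\sum_{y\in Y}e^ya_y=1$ on $M_\Delta$ and
\begin{equation}\label{e-rank}
\frac{\dim Me}{\dim M}\leq\big(2\delta+\delta^{-2}(3/4)^m\big)\mu(\Xi_\Delta)+\delta^{-2}\Big(\gamma_X+\frac\gamma s\Big).
\end{equation}
Let $W$ be the span of all $v^x-v$ with $v\in M_\Delta$ and $x\in X'\cap K$. Then $|W|\leq|M|^{3\gamma_{X_k}}$ by \eqref{e-in}. The commutator subspace $W_0=[M_\Delta,X'\cap K]$ of the linear action lies in $W$ and is invariant under $B$ and $\A$. On $\bar M=M_\Delta/W_0$ the group $X'\cap K$ induces a group of translations of order at most $|W|$.

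Consider the action of $B$ on affine subspaces of $\bar M$, and let $o$ be the kernel of $e$ on $\bar M$. The images of $o$ under $B\cap K$ are parallel to $o$, so there are at most $|Me|$ of them. By Lemma~\ref{l-core} a subgroup $K_1$ of index at most $|Me|^{m+1}|W|^{m^2}$ in $B\cap K$ stabilizes every $o^y$. Choose $v_y\in o^y$, so that $o^y=v_y+\ker e^y$, and put $u=\sum_yv_ye^ya_y$. The linear part of $x\in K_1$ commutes with $\A$, and the coefficients $e^ya_y$ sum to $1$. Hence
$$
u^x=\sum_yv_y^x\,e^ya_y=\sum_yv_ye^ya_y=u.
$$
Thus $B\cap K$ has an orbit on $M_\Delta$ of length at most $|Me|^{m+1}|W|^{m^2+1}$.

The chosen points of the $M_{\Delta_k}$ form a point of $M$. The length of its $B$-orbit is at most $|G:K|$ times the product of the above bounds. By Proposition~\ref{p1}(a), \eqref{e-rank}, and \eqref{e-const}, this is at most $|M|^\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
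(a) Here $G=AB$ is soluble and $B$ has derived length at most $d$. Let $P=O_p(A)$, and let $J$ be the smallest subnormal subgroup of $G$ containing $P$. We need to show that $h(J)\leq k$, for then $P\leq F_k(G)$. Since $A$ normalizes $J$, we can replace $G$ by $AJ=A(B\cap AJ)$ and assume that $J$ is normal. Let $\pi=p'$, so that $h(J)\leq2\ell(J)+1$.

If $\ell(J)>C(1/5)\,d\log2d$, then by Proposition~\ref{p2} the group $B$ has an orbit of length at most $|M|^{1/5}$ on an affine $G$-space $M$. No proper normal subgroup of $J$ contains $P$. So Lemma~\ref{l-supp}(b), applied to the $J$-composition factors of $M$, gives $|C_M(P)|\leq|M|^{3/4}$. As $p$ does not divide $|M|$, the group $P$ has fixed points in the affine action. They form an $A$-invariant coset of $C_M(P)$. This contradicts Lemma~\ref{l-prod}(a).

Thus $F(A)\leq F_k(G)$. By induction on $h(A)$ we get $A\leq F_{kh(A)}(G)$, and the quotient by this subgroup is an image of $B$.

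(b), (c) Take $J=G$ and $\varepsilon=1/3$, with $\pi$ the set of all primes in (b) and $\pi=\{p\}$ in (c). Then $\ell(G)$ is the Fitting height or the $p$-length, respectively. In both cases the factorized group is transitive on every affine $G$-space. By Lemma~\ref{l-prod}(a) the conclusion of Proposition~\ref{p2} cannot hold, and so $\ell(G)\leq C(1/3)\,d\log2d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
The semidirect product $G\langle\varphi\rangle$ equals $AB$ for $A=\langle\varphi\rangle C_G(\varphi)$, and $\varphi\in F(A)$. Hence $[G,\varphi]\leq F_k(G\langle\varphi\rangle)$ by Theorem~\ref{t2}(a).
\end{proof}

\section{Nonsoluble products}

Besides the solubility of outer automorphism groups of simple groups (Schreier's conjecture), we use three consequences of the classification.

\begin{theorem}\label{t-cfsg}
\begin{itemize}
\item[(a)] {\rm(Liebeck and Saxl \cite{ls})} Let $P$ be a primitive group of degree $n$ and $1\ne x\in P$. Then $\fpr(x)\leq2/3$, unless $\Alt(m)^b\leq P\leq\Sym(m)\wr\Sym(b)$ with $m\geq5$, in the product action on $b$-tuples of subsets of a fixed size at most $m/2$. If $P\not\geq\Alt(n)$, then $x$ moves at least $2(\sqrt n-1)$ points.
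\item[(b)] {\rm(Khukhro and Shumyatsky \cite{ks-len})} Every finite group $G$ has a soluble subgroup of Fitting height at least $\lambda(G)$.
\item[(c)] {\rm(See \cite[Lemma~3.1]{lntt}.)} If a prime $r$ divides the order of a non-abelian simple group $S$, then $|\Aut S|_r\leq|S|_r^2$.
\end{itemize}
\end{theorem}

A soluble linear group of degree $n$ has derived length $O(\log2n)$ by \cite{new}. So by (b) a finite linear group of degree $n$ has nonsoluble length $O(\log2n)$. All implied constants in this section are absolute.

\begin{lemma}\label{l-rank}
If $x$ is an element of a finite linear group $H$ and $x-1$ has rank at most $k$, where $k\geq1$, then $\lambda(\langle x^H\rangle)=O(\log2k)$.
\end{lemma}

\begin{proof}
Replacing $H$ by the subnormal closure of $x$, we have $H=\langle x^H\rangle$. Extending the field and passing to composition factors, we can assume that $H$ is irreducible on a space $V$ over an algebraically closed field.

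If $V$ is imprimitive, take a system of imprimitivity permuted primitively. The element $x$ moves some summand. Hence the summands have dimension at most $k$, and $x$ moves at most $2k$ of them. By Theorem~\ref{t-cfsg}(a) the induced permutation group is alternating, symmetric, or of degree at most $(k+1)^2$. The kernel is a subdirect product of linear groups of degree at most $k$, and the bound follows.

Let $V$ be primitive. If $F(H)$ is not central, then $[x,y]\ne1$ for some $y\in F(H)$, and $\dim V\leq4k$ by Lemma~\ref{l-supp}(a). If $F(H)$ is central and $H$ has at most one component, then $\lambda(H)\leq1$. Otherwise let $Q_1,Q_2$ be distinct components. The module $V$ is homogeneous for $Q_i$, with constituents of dimension $n_i$, and $n_1n_2\leq\dim V$. Some conjugate $x_i$ of $x$ does not centralize $Q_i$. Then $Q_i$ contains a non-trivial element $z$ of the form $[x_i,y]$ or $[x_i,y,y']$ with $y,y'\in Q_i$, according as $x_i$ normalizes $Q_i$ or not. The rank of $z-1$ is at most $4k$ and at least $\dim V/n_i$. Hence $\dim V\leq16k^2$.
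\end{proof}

\begin{lemma}\label{l-fpr}
Let $0<\eta\leq1$. In a primitive permutation group $P$, the elements $x$ with $\fpr(x)>\eta$ generate a subgroup of nonsoluble length $O(\log(2/\eta))$.
\end{lemma}

\begin{proof}
It suffices to bound $\lambda(\langle x^P\rangle)$ for one such $x$. Let $H$ be a point stabilizer containing $x$, and let $N$ be a minimal normal subgroup. If $N$ is abelian, then $|N:C_N(x)|<1/\eta$ and Lemma~\ref{l-rank} applies to $P/N$.

Let $N$ be non-abelian, and let $x$ move $k$ of its simple factors. The kernel of the action on the factors has $\lambda\leq2$. By Lemma~\ref{l-rank} for the permutation module, it suffices to show that $k=O(\log(2/\eta))$. Choose a set $\Sigma$ of at least $k/3$ factors with $\Sigma\cap\Sigma^x=\varnothing$. For random $g\in N$ the $\Sigma$-coordinates of $[x,g]$ are independent and uniformly distributed, and $[x,g]\in H\cap N$ with probability $\fpr(x)$.

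As $H$ is transitive on the factors, the projections of $H\cap N$ are all proper or all surjective. In the first case $\eta<2^{-|\Sigma|}$. In the second case, by Scott's lemma, $H\cap N$ is a direct product of full diagonal subgroups, each involving at least two factors. So if $z\in N$ has $w$ non-trivial coordinates, then a random $N$-conjugate of $z$ lies in $H$ with probability at most $2^{-w/2}$. For independent random $g,g'\in N$ we have $[x,g]^{g'}=(x^{g'})^{-1}x^{gg'}\in H$ with probability at least $\fpr(x)^2$. Hence $\eta^2<(\frac1{60}+2^{-1/2})^{|\Sigma|}\leq(3/4)^{|\Sigma|}$.
\end{proof}

We now fix some notation for an arbitrary finite group $G$. If $K$ is normal and $G/K$ is nonsoluble, then there is a normal subgroup $C\geq K$ such that $\lambda(G/C)=\lambda(G/K)$ and $G/C$ has a unique minimal normal subgroup, which is a product $\prod_{\alpha\in\Omega}S_\alpha$ of non-abelian simple groups. (Take the centralizer of a suitable minimal normal subgroup of $G/K$ modulo its soluble radical.) The kernel $K^+$ of $G$ on $\Omega$ satisfies $\lambda(G/K^+)\geq\lambda(G/K)-1$ by Schreier's conjecture. Starting from $K=1$, we can therefore repeat this construction $\lambda(G)$ times. For consecutive sets $\Omega,\Omega'$ we have $|\Omega'|<|\Omega|/2$, since $4^{|\Omega'|}$ divides $|\Omega|!$.

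Keeping every sixth step, we obtain normal subgroups $C_1<\dots<C_{t+1}$ and transitive $G$-sets $\Omega_1,\dots,\Omega_{t+1}$, where $t+1=\lceil\lambda(G)/6\rceil$. The subgroup $C_{l+1}$ contains the kernel of $G$ on $\Omega_l$, and $G/C_{l+1}$ is a quotient of a permutation group of degree less than $|\Omega_l|/32$. Hence
\begin{equation}\label{e-top}
|G:C_{l+1}|_r\leq r^{|\Omega_l|/32}\quad\text{for every prime }r.
\end{equation}
For $\alpha\in\Omega_l$, centralizing $S_\alpha$ is always understood in $G/C_l$.

Let $T_\alpha$ be a minimal subnormal subgroup of $G$ with image $S_\alpha$ in $G/C_l$; such subgroups go back to Wielandt. The group $T_\alpha$ is perfect, and $T_\alpha\cap C_l$ is its only maximal normal subgroup. Moreover,
\begin{equation}\label{e-T}
\text{if $T_\alpha\leq H\leq G$ and $E$ is subnormal in $H$, then $E$ centralizes $S_\alpha$ or $T_\alpha\leq E$.}
\end{equation}
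Indeed, by induction on the defect we can take $E$ normal in $H$. If the image of $E$ does not centralize the component $S_\alpha$, then it contains $S_\alpha$. Then so does the image of a sufficiently long commutator $[E,T_\alpha,\dots,T_\alpha]\leq E\cap T_\alpha$, whence $E\cap T_\alpha=T_\alpha$. In particular, $T_\alpha$ is unique.

For $\alpha\in\Omega_{l+1}$ the group $T_\alpha$ acts non-trivially on $\Omega_l$. So we can choose $\omega_l\in\Omega_l$ successively in such a way that $T_{l+1}$ moves $\omega_l$, where $T_l=T_{\omega_l}$. Then $T_1\leq T_2\leq\cdots$ by \eqref{e-T}.

For each $l$ choose a set $\Pi_l$ of three prime divisors of $|S_{\omega_l}|$, which is possible by Burnside's theorem. If $S_{\omega_l}\cong\Alt(m)$ with $m\geq17$, we choose them greater than $m/2$, using Ramanujan's refinement of Bertrand's postulate. For $l\leq t$, call a subgroup $Y$ \emph{active at} $\alpha\in\Omega_l$ if, for some $r\in\Pi_l$, there is an $r$-element of $Y\cap C_{l+1}$ that does not centralize $S_\alpha$. This property depends only on $YC_l$.

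The following proposition takes the place of Lemma~\ref{l-tree}.

\begin{proposition}\label{p3}
There is an absolute constant $0<\kappa<1$ with the following property. Let $Y\leq G$, $j\leq t$, and $R,u\geq1$. Consider the elements $g\in G$ such that $Y$ is active at $u$ or more of the points $\omega_l^g$ with $j<l\leq t$, while the $Y$-orbit of $\omega_j^g$ has length less than $R$. Their proportion in $G$ is at most $R\kappa^{u-\log R}$.
\end{proposition}

\begin{proof}
Let $H$ be the stabilizer of $\omega_j$, with a chain $(H_k)$ as in Lemma~\ref{l-chain}. By that lemma and Markov's inequality, it suffices to show that $\rho_H(Y)\leq\kappa^{u-\log R}$ for every subgroup $Y$ that satisfies the two conditions with $g=1$.

Put $Y_0=Y\cap H$. Since $|Y:Y_0|<R$, the groups $Y_0\cap C_{l+1}$ and $Y\cap C_{l+1}$ have different images modulo $C_l$ for at most $\log R$ values of $l$. So $Y_0$ is active at $\omega_l$ for at least $u-\log R$ values $l>j$. For each of them $T_l\not\leq H$, so there is a unique $k$ with $T_l\leq H_{k-1}$ and $T_l\not\leq H_k$. Fix $k$, and suppose that it arises from $v\geq1$ of these values of $l$; only these values are considered below. It is enough to prove that $\rho=\rho(Y_0,H_{k-1}/H_k)$ is at most $\kappa^v$. Let $L$ be the core of $H_k$ in $H_{k-1}$, and let $P=H_{k-1}/L$, a primitive group.

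First we show that $\rho\leq1-2^{-17}$. Let an $r$-element $y\in Y_0$ witness the activity at $\omega_l$. By \eqref{e-T} the subgroup $L$ centralizes $S_{\omega_l}$, so $y\notin L$. As $\rho\leq(1+\fpr(y))/2$, we can assume that $\fpr(y)>2/3$. Then $P$ is one of the exceptions in Theorem~\ref{t-cfsg}(a). Moreover, $y$ lies in the preimage $E$ of $P\cap\Sym(m)^b$, since any other element fixes at most a fifth of the points. By \eqref{e-T} we have $T_l\leq E$, and $T_l\cap L\leq C_l$. So $S_{\omega_l}$ is a composition factor of $E/L$, that is, $S_{\omega_l}\cong\Alt(m)$. If $m\geq17$, then some coordinate of $y$ is an $r$-cycle with $r>m/2$, which gives $\fpr(y)\leq1/2$. Hence $m\leq16$ and $\fpr(y)\leq1-2^{-16}$, as required.

Now let $E/L$ be generated by the elements of $P$ with $\fpr>\eta$. By Lemma~\ref{l-fpr} there is a normal series $L=E_0\leq E_1\leq\dots\leq E$ with soluble or semisimple factors, at most $c\log(2/\eta)$ of them nonsoluble, where $c$ is absolute. If $T_l\leq E$, take $i$ with $T_l\leq E_i$ and $T_l\not\leq E_{i-1}$. Then $E_i/E_{i-1}$ is semisimple, because $T_l$ is perfect. The image of $T_l$ in this factor is semisimple with a unique maximal normal subgroup, so $T_l\cap E_{i-1}=T_l\cap C_l$. This subgroup contains all $T_{l'}$ with $l'<l$. Hence different $l$ give different $i$.

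By \eqref{e-T} it follows that $E$ centralizes $S_{\omega_l}$ for at least $v-c\log(2/\eta)$ of our values of $l$. Intersect the centralizers in $Y_0$ of these $S_{\omega_l}$ one at a time, in decreasing order of $l$. Each step gives a proper subgroup, since a witness of the activity at $\omega_l$ centralizes $S_{\omega_{l'}}$ for all $l'>l$. All these subgroups contain $Y_0\cap E$. Therefore
$$
\rho\leq|Y_0:Y_0\cap E|^{-1}+\eta\leq2^{c\log(2/\eta)-v}+\eta.
$$
For $v\geq2c$ take $\log(2/\eta)=v/(2c)$. The resulting bound decays exponentially in $v$. Together with $\rho\leq1-2^{-17}$, it gives $\rho\leq\kappa^v$ for an absolute constant $\kappa<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Recall that $G=AB$ and $s=h^*(A)+h^*(B)$. Fix normal series of $A$ and $B$ with nilpotent or semisimple factors, having at most $2s$ non-trivial terms in total. For such a term $X$, let $X^-$ be the next smaller term of its series. Put $R=2^9$, and choose an integer $u=O(\log2s)$ such that $6sR\kappa^{u-9}\leq1/20$. We suppose that $t\geq80su$ and obtain a contradiction.

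Call a pair $(g,j)$ exceptional if some term $X$ is active at $\omega_j^g$, but at fewer than $2u$ of the points $\omega_l^g$ with $j<l\leq t$. For each $g$ there are at most $4su$ such $j$. So we can fix $j\leq t$ such that $(g,j)$ is exceptional for at most $1/20$ of all $g$. Write $\Omega=\Omega_j$, $n=|\Omega|$, $S=S_{\omega_j}$, and $K=C_{j+1}$. For each $r\in\Pi_j$ choose Sylow $r$-subgroups such that $G_r=A_rB_r$, by Lemma~\ref{l-prod}(b). The following definitions are made for $A$, and in the same way for $B$.

Let $X\ne1$ be a term of the series of $A$, and let $r\in\Pi_j$. If $X/X^-$ is nilpotent, let $X(r)/X^-$ be its Hall $r'$-subgroup. If it is semisimple, let $X(r)/X^-$ be the product of its simple factors not contained in $(X\cap K)X^-/X^-$. In both cases $X(r)$ is normal in $A$, and all $r$-elements of $X(r)\cap K$ lie in $X^-$.

Let $Q=A_r\cap K$ and $Y(X,r)=N_{X(r)}(Q)$. The group $X(r)$ normalizes $Q(X(r)\cap K)$, in which $Q$ is a Sylow subgroup. Using the Frattini argument, we obtain
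\begin{equation}\label{e-fr}
Y(X,r)K=X(r)K\qquad\text{and}\qquad[Q,Y(X,r)]\leq Q\cap X^-.
\end{equation}
Let $\Delta_X$ be the $A$-invariant set of points of $\Omega$ at which $X$ is active and $X^-$ is not. By \eqref{e-fr} the actions of $Q$ and $Y(X,r)$ on $\prod_{\alpha\in\Delta_X}S_\alpha$ commute. Call $\alpha\in\Omega$ \emph{$r$-thin for $A$} if either $A$ is not active at $\alpha$, or $\alpha\in\Delta_X$ and the $Y(X,r)$-orbit of $\alpha$ has length at least $R$.

We claim that the centralizer in $A_r$ of all the $S_\alpha$ with $\alpha$ being $r$-thin for $A$ has index at most $|S|_r^{n/16}$. If $A$ is not active at $\alpha$, then $Q$ centralizes $S_\alpha$. The other thin points form at most $n/R$ orbits $O$ of the groups $Y(X,r)$, and $Q$ permutes these orbits. The kernel of this action has index at most $r^{n/R}$. This kernel acts diagonally on each $O$: an element that centralizes one factor $S_\alpha$ with $\alpha\in O$ centralizes all of them. So the index of the centralizer in $Q$ is at most
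$$
r^{n/R}\prod_O\big(|O|\,|\Aut S|_r\big)\leq\big(rR|S|_r^2\big)^{n/R}\leq|S|_r^{12n/R}\leq|S|_r^{n/32}.
$$
Here we used Theorem~\ref{t-cfsg}(c) and the inequality $|O|\leq R^{|O|/R}$. The claim now follows from \eqref{e-top}.

Next we show that many points are thin. Suppose that $(g,j)$ is not exceptional and $\omega_j^g\in\Delta_X$. Then $X$ is active at $2u$ or more points $\omega_l^g$ with $l>j$. If $X/X^-$ is semisimple, then so is each $X(r)$, since $X(r)K=XK$. If $X/X^-$ is nilpotent, then an element of $X$ of prime-power order lies in $X(r)$ for all but at most one $r$. In either case, for at least two primes $r\in\Pi_j$ the group $X(r)$ is active at $u$ or more of these points. By \eqref{e-fr} so is $Y(X,r)$.

Apply Proposition~\ref{p3} to the subgroups $Y(X,r)$ of $A$ and $B$, of which there are at most $6s$. By the choice of $u$ and $j$, for at least $9/10$ of all $g$ the point $\omega_j^g$ is $r$-thin for $A$ for two of the three primes, and likewise for $B$. Two $2$-element subsets of $\Pi_j$ intersect. Hence for some $r\in\Pi_j$ the set $\Theta$ of points that are $r$-thin for both $A$ and $B$ has size at least $3n/10$.

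Let $Z$ be the centralizer in $G_r$ of $N=\prod_{\alpha\in\Theta}S_\alpha$. The image of $G_r$ in $G/C_j$ contains a Sylow $r$-subgroup of the subnormal subgroup $N$, and the image of $Z$ meets $N$ trivially. So $|G_r:Z|\geq|S|_r^{3n/10}$. On the other hand, Lemma~\ref{l-prod}(a) for the action of $G_r$ on the cosets of $Z$ gives
$$
|G_r:Z|\leq|A_r:A_r\cap Z|\,|B_r:B_r\cap Z|\leq|S|_r^{n/8}.
$$
This contradiction shows that $\lambda(G)\leq6(t+1)\leq480su=O(s\log2s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Here $G=AB$ with $B$ soluble of derived length $d$, and we can assume that $d\geq 1$. As $h^*(B)\leq d$, Theorem~\ref{t3} bounds $\lambda(G)$. The hypotheses pass to quotients, so it remains to bound the Fitting height of a soluble normal subgroup $N$. The soluble group $NB$ is the product of $A_1=A\cap NB$ and $B$. The subgroup $A\cap N$ is soluble and normal in $A$, and $A_1/(A\cap N)$ embeds in $NB/N$. Hence $h(A_1)\leq h^*(A)+d$. By Theorem~\ref{t2}(a) we have $h(N)\leq k(h^*(A)+d)+d$. Therefore
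$$
h^*(G)\leq\lambda(G)+(\lambda(G)+1)\big(k(h^*(A)+d)+d\big),
$$
which is bounded by a polynomial in $d$ and $h^*(A)$.
\end{proof}

\end{document}
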